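\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the Erd\H{o}s-Ko-Rado theorem for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of permutations of $n$ points is \textsl{intersecting} if every two
of its members agree somewhere. By a theorem of Deza and Frankl such a family
has at most $(n-1)!$ members, and by a theorem of Cameron and Ku, and of
Larose and Malvenuto, equality forces it to be a coset of a point stabilizer.
We give a short proof of these results for all $n\ge2$. The case of equality
is settled by looking at two Latin squares, and the only theorem we quote is
that a Latin rectangle can be completed.
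\end{abstract}

\section{Introduction}

The largest intersecting families of permutations were determined by Cameron
and Ku~\cite{CK} and, independently, by Larose and Malvenuto~\cite{LM}. The
purpose of this note is to give a simpler proof of their result. The model
for that result is the following theorem on sets, which we will not need.

\begin{theorem}[Erd\H{o}s, Ko and Rado~\cite{EKR}]
If $n>2k$, a family of pairwise intersecting $k$-subsets of an $n$-set has at
most $\binom{n-1}{k-1}$ members. A family of this size consists of all the
$k$-subsets through some point.
\end{theorem}

Write $S(n)$ for the group of permutations of $\{1,\dots,n\}$, composed from
right to left. Two permutations $\pi$ and $\sigma$ \textsl{intersect} if there
is a point $i$ with $\pi(i)=\sigma(i)$, and a family is \textsl{intersecting}
if its members intersect pairwise. The cosets of the point stabilizers,
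\[
S_{i,j}=\{\pi\in S(n):\pi(i)=j\},
\]
are intersecting families of size $(n-1)!$.

\begin{theorem}[\cite{CK,DF,LM}]\label{thm:main}
Suppose that $n\ge2$ and that $S\subseteq S(n)$ is intersecting. Then
\begin{enumerate}[(a)]
\item $|S|\le(n-1)!$;
\item if $|S|=(n-1)!$, then $S=S_{i,j}$ for some $i$ and $j$.
\end{enumerate}
\end{theorem}

Part (a), due to Deza and Frankl~\cite{DF}, is easy, and the work lies in
part~(b). Cameron and Ku show that an extremal family containing the identity
is closed under a fixing operation, and then analyse the system of
fixed-point sets of its members. Godsil and Meagher~\cite{GM} use the
characters of $S(n)$ to place the characteristic vector of $S$ in the span of
those of the sets $S_{i,j}$. They finish with a rank computation, leaving
$n\le6$ to a computer. The rank computation can be replaced by a polyhedral
argument~\cite{EFP}, or by the argument of Filmus and Lindzey~\cite{FL}, which
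uses an inequality for cross-intersecting families and a computer check for
small $n$. Both still need the algebraic first step. Further proofs appear
in~\cite{BH,Li,WZ}. The simplest earlier proof I know of is the elementary one
of Wang and Zhang~\cite{WZ}, which uses cosets of a cyclic group to follow
membership in $S$ through successive transpositions.\footnote{My accounts of
the method of~\cite{WZ}, and of the use of Latin rectangles in~\cite{CK}, are
from memory. I have not been able to compare the present proof with the texts
of~\cite{BH,Li,WZ}.}

The proof below applies one fact twice: an extremal family contains a row of
every Latin square of order $n$. A cyclic square shows that $S$ may be assumed
to contain the identity and an $(n-1)$-cycle $\rho$. If some $\pi\in S$ moved
the fixed point of $\rho$, there would be a second square whose first row
does not intersect $\pi$, whose second row does not intersect $\rho$, and
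whose other rows do not intersect the identity. Thus three members of $S$
already give a contradiction. There is no induction, linear algebra or
estimation, and the argument is the same for every $n\ge4$. The cases $n\le3$
take one sentence.

The tools are old. The cyclic cliques are those of Deza and Frankl. Cameron
and Ku already combined equality in the clique-coclique bound with the
completion of Latin rectangles, and Lemma~\ref{lem:pair} is a variant of their
device. The idea of Lemma~\ref{lem:cycle} should be credited to Wang and
Zhang; its opening move, a transposition that leads out of $S$, is also that
of Filmus and Lindzey. What I believe to be new is the choice of two rows in
Section~\ref{sec:proof}, which finishes the proof in a single step.

\section{The Clique-Coclique Bound}

We need this well-known bound only for graphs defined on a group.

\begin{lemma}\label{lem:cc}
Let $X$ be a graph on a finite group $G$ for which all left multiplications
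are automorphisms. If $C$ is a clique and $S$ is an independent set, then
$|C|\,|S|\le|G|$. If equality holds, then $C\cap S\ne\emptyset$.
\end{lemma}

\begin{proof}
The map $(s,c)\mapsto sc^{-1}$ from $S\times C$ to $G$ is injective, because
if $sc^{-1}=g$ then $s$ is the only element of $S$ in the clique $gC$. In the
case of equality the map is onto, so $sc^{-1}$ is the identity for some
$s\in S$ and $c\in C$.
\end{proof}

\section{The Permutation Graph}

The \textsl{permutation graph} $P(n)$ has vertex set $S(n)$, with an edge
between two permutations when they do not intersect. Its independent sets are
the intersecting families. Left multiplication and conjugation (that is,
relabelling the points) are automorphisms of $P(n)$ that permute the sets
$S_{i,j}$. So we are free to apply them to $S$ in proving
Theorem~\ref{thm:main}.

Let $\gamma=(1\,2\,\cdots\,n)$. The $n$ powers of $\gamma$ form a clique, and
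hence so does each left coset of $\langle\gamma\rangle$. Lemma~\ref{lem:cc}
now gives the following, which includes Theorem~\ref{thm:main}(a).

\begin{corollary}\label{cor:meet}
An intersecting family in $S(n)$ has at most $(n-1)!$ members. If it has
exactly $(n-1)!$, then it contains a member of every $n$-clique of $P(n)$.
\qed
\end{corollary}

Call an intersecting family \textsl{extremal} if it has size $(n-1)!$.

Written out as lists of images, the members of a $k$-clique are the rows of a
$k\times n$ Latin rectangle. We use the following standard consequence of the
marriage theorem.

\begin{theorem}[M.~Hall~\cite{Hall}]\label{thm:hall}
Every $k\times n$ Latin rectangle on $n$ symbols can be completed to a Latin
square of order $n$. Equivalently, every clique of $P(n)$ lies in an
$n$-clique.
\end{theorem}

The \textsl{support} of a permutation is the set of points that it moves.

\begin{lemma}\label{lem:pair}
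Let $S$ be an extremal family containing the identity. If the supports of
$\alpha$ and $\beta$ partition $\{1,\dots,n\}$, then $\alpha\in S$ or
$\beta\in S$.
\end{lemma}

\begin{proof}
For each point $i$, exactly one of $\alpha(i)$ and $\beta(i)$ equals $i$. So
$\alpha$ and $\beta$ are adjacent, and by Theorem~\ref{thm:hall} they lie in
an $n$-clique. Any other member of this clique differs from both of them at
every point. It therefore has no fixed point, and is not in $S$. Now apply
Corollary~\ref{cor:meet}.
\end{proof}

\section{An $(n-1)$-cycle}

Next we find two members of an extremal family that agree at just one point.

\begin{lemma}\label{lem:cycle}
Let $n\ge4$ and let $S$ be extremal. After a left multiplication and a
relabelling, $S$ contains the identity and the cycle $(2\,3\,\cdots\,n)$.
\end{lemma}

\begin{proof}
The transpositions generate $S(n)$, and $S$ is a non-empty proper subset, so
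$\sigma\tau\notin S$ for some $\sigma\in S$ and some transposition $\tau$.
Replacing $S$ by $\sigma^{-1}S$ and relabelling, we may assume that $S$
contains the identity but not $\tau=(1\,2)$.

By Corollary~\ref{cor:meet}, $S$ contains $\tau\gamma^k$ for some $k$, and
$\gamma^k$ is not the identity. Since $\tau\gamma^k$ intersects the identity,
$\gamma^k(i)=\tau(i)$ for some $i$. As $\gamma^k$ moves every point, $i$ is $1$
or $2$, and so $\gamma^k=\gamma^{\pm1}$. Both
\[
\tau\gamma=(2\;3\;\cdots\;n)
\quad\text{and}\quad
\tau\gamma^{-1}=(n\;\;n{-}1\;\cdots\;3\;\;1)
\]
are $(n-1)$-cycles, so one more relabelling gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Only part (b) remains. Let $S$ be extremal. Since $|S|=|S_{i,j}|$, it is enough
to show that $S$ is contained in some $S_{i,j}$. For $n\le3$ this holds because
$S$ is intersecting and has at most two members.

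Let $n\ge4$. By Lemma~\ref{lem:cycle} we may assume that $S$ contains the
identity and $\rho=(2\,3\,\cdots\,n)$. We claim that $S\subseteq S_{1,1}$.

Suppose that some $\pi\in S$ moves $1$. Since $\pi$ intersects the identity,
it fixes one of $2,\dots,n$. Relabelling these points cyclically does not
change $\rho$, so we may assume that $\pi(n)=n$.

Let $A$ be the set of fixed points of $\pi$, unless $n$ is the only one, in
which case let $A=\{n-1,n\}$. Let $B$ be the complement of $A$. Then $n\in A$,
$1\in B$ and $|A|\ge2$. Also $|B|\ge2$, because $\pi$ moves at least two points
and $n\ge4$. Let $\alpha$ and $\beta$ be the cycles that run through $A$ and
$B$, respectively, in decreasing order. (Each point of the set goes to the
next smaller one, and the smallest goes to the largest.)

\begin{enumerate}[(i)]
\item \textsl{$\alpha$ does not intersect $\pi$.} The points of $B$ are fixed
by $\alpha$ and moved by $\pi$, and the fixed points of $\pi$ are moved by
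$\alpha$. This leaves only the point $n-1$ in the exceptional case, where
$\alpha(n-1)=n=\pi(n)\ne\pi(n-1)$.

\item \textsl{$\beta$ does not intersect $\rho$.} The points of $A$ are fixed
by $\beta$ and moved by $\rho$, and the point $1$ is moved by $\beta$ and fixed
by $\rho$. Any other point $i$ lies in $B$ and satisfies $1<i<n$, so
$\beta(i)<i<\rho(i)$.
\end{enumerate}

Hence neither $\alpha$ nor $\beta$ is in $S$, contrary to
Lemma~\ref{lem:pair}. \qed

\medskip
Table~\ref{tab:example} shows the Latin square behind this contradiction in a
small case.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc|l}
\cline{2-6}
$\alpha$ & 1&2&5&4&3 & does not intersect $\pi$\\
$\beta$  & 4&1&3&2&5 & does not intersect $\rho$\\
\cline{2-6}
         & 2&3&4&5&1 & \\
         & 3&5&2&1&4 & do not intersect the identity\\
         & 5&4&1&3&2 & \\
\cline{2-6}
\end{tabular}
\caption{The case $n=5$, $\rho=(2\,3\,4\,5)$, $\pi=(1\,2\,4)$, where
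$A=\{3,5\}$.}
\label{tab:example}
\end{table}

\section{Further Work}

A family of permutations is \textsl{$t$-intersecting} if every two members
agree on at least $t$ points. Ellis, Friedgut and Pilpel~\cite{EFP} proved that
such a family has at most $(n-t)!$ members when $n$ is large in terms of $t$.
Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} have recently determined
the maximum size for all $t$, once $n$ exceeds an absolute constant. The
argument given here does not extend directly to this setting. Latin squares
would have to be replaced by sharply $t$-transitive sets of permutations, and
for $t\ge2$ these need not exist.

Perfect matchings of a complete graph may be a better target, since
one-factorizations play the part of Latin squares there. It would be
interesting to know whether the largest intersecting families of perfect
matchings can be identified from two well-chosen one-factorizations.

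\begin{thebibliography}{99}

\bibitem{BH}
F.~Brunk and S.~Huczynska, Some Erd\H{o}s-Ko-Rado theorems for injections,
\textit{European J. Combin.} 31 (2010), 839--860.

\bibitem{CK}
P.~J. Cameron and C.~Y. Ku, Intersecting families of permutations,
\textit{European J. Combin.} 24 (2003), 881--890.

\bibitem{DF}
M.~Deza and P.~Frankl, On the maximum number of permutations with given
maximal or minimal distance, \textit{J. Combin. Theory Ser. A} 22 (1977),
352--360.

\bibitem{EFP}
D.~Ellis, E.~Friedgut and H.~Pilpel, Intersecting families of permutations,
\textit{J. Amer. Math. Soc.} 24 (2011), 649--682.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite
sets, \textit{Quart. J. Math. Oxford (2)} 12 (1961), 313--320.

\bibitem{FL}
Y.~Filmus and N.~Lindzey, Simple algebraic proofs of uniqueness for
Erd\H{o}s-Ko-Rado theorems, arXiv:2201.02887 (2022).

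\bibitem{GM}
C.~Godsil and K.~Meagher, A new proof of the Erd\H{o}s-Ko-Rado theorem for
intersecting families of permutations, \textit{European J. Combin.} 30 (2009),
404--414.

\bibitem{Hall}
M.~Hall, An existence theorem for Latin squares, \textit{Bull. Amer. Math.
Soc.} 51 (1945), 387--388.

\bibitem{KKLS}
N.~Keller, A.~Kupavskii, N.~Lifshitz and O.~Sheinfeld, A complete intersection
theorem for large permutation groups, arXiv:2607.00318 (2026).

\bibitem{LM}
B.~Larose and C.~Malvenuto, Stable sets of maximal size in Kneser-type graphs,
\textit{European J. Combin.} 25 (2004), 657--673.

\bibitem{Li}
Y.-S. Li, A Katona-type proof for intersecting families of permutations,
\textit{Int. J. Contemp. Math. Sciences} 3 (2008), 1261--1268.

\bibitem{WZ}
J.~Wang and S.~J. Zhang, An Erd\H{o}s-Ko-Rado-type theorem in Coxeter groups,
\textit{European J. Combin.} 29 (2008), 1112--1115.

\end{thebibliography}

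\end{document}
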